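# On the localization of the Hardy states of the Bohm-Gadella theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hardy axiom of the Bohm-Gadella theory requires the energy wave functions of scattering states to be Schwartz functions of Hardy class. Whether such states can fall off rapidly in position space has been disputed since 2006. In this paper we determine which tails $e^{-w(|x|)}$ are possible, in three dimensions and without spherical symmetry. For bounded potentials that are $O(|x|^{-\mu})$ with $\mu>2$, we characterize the Hardy condition in position space and show that it admits such a tail if and only if $\int^\infty w(r)r^{-3}dr<\infty$. For exponentially decaying potentials and regular $w$, we show that the full axiom admits such a tail if and only if $\int^\infty w(r)r^{-5/3}dr<\infty$. The critical tails are thus $e^{-r^2}$ and $e^{-r^{2/3}}$. It follows that a Gamow eigenfunction is not integrable against any nonzero Bohm-Gadella test function.

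## 1. Introduction

The Bohm-Gadella theory describes resonances by means of two rigged Hilbert spaces of Hardy class [1,2]. Its Hardy axiom states that the energy wave function $\varphi^+(E)=\langle{}^+E|\varphi\rangle$ of an "in" state belongs to $\mathcal S\cap\mathcal H^2_-|_{\mathbb R^+}$, where $\mathcal S$ is the Schwartz space and $\mathcal H^2_-$ is the Hardy space of the lower half-plane.

In 2006, de la Madrid [3] tested the axiom on the s-wave of the spherical shell potential. He argued that if a wave function has compact support, or tails $e^{-r^a/a}$ with $a>1$, then $\varphi^+(E)$ blows up in the complex plane and cannot be of Hardy class.

Gadella and Wickramasekara [4] objected that the estimates of [3] are only upper bounds. They and Baumgärtel [5] also observed that a dense set of Hardy states is obtained by inverting a spectral transformation. That construction says nothing about position space, and [4] leaves open the form and properties of the resulting functions. In his replies [6], de la Madrid maintained his conclusion, and stressed that it was not known whether the usual Gamow eigenfunctions act on those functions. His later treatment of the Gamow states [7] uses test functions that fall off faster than exponentials.

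The present paper settles the question of the tails. Two requirements have to be distinguished:

| Requirement on $\varphi^+(E)$ | Potentials | Tail $e^{-w(r)}$ occurs iff | Tail $e^{-r^a}$ occurs iff |
|---|---|---|---|
| $\mathcal H^2_-$ | $O(r^{-\mu})$, $\mu>2$ | $\int^\infty w\,r^{-3}dr<\infty$ | $a<2$ |
| $\mathcal S\cap\mathcal H^2_-$ | exponentially decaying | $\int^\infty w\,r^{-5/3}dr<\infty$ | $a<2/3$ |

The "only if" in the second row assumes that $w(e^t)$ is convex. Whenever a tail occurs, it occurs on a dense set of scattering states. The first row shows that the blowup claimed in [3] need not take place when $1<a<2$. The second row shows that the axiom nevertheless excludes all the wave functions considered there, and many more.

In Sec. 2, we collect what we need about Hardy functions and scattering theory.

In Sec. 3, we translate the Hardy condition into position space.

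In Sec. 4, we prove a uniqueness result that lets us dispense with spherical symmetry.

In Secs. 5 and 6, we prove the two rows of the table.

In Sec. 7, we apply the results to the Gamow states.

Three remarks apply throughout. First, complex conjugation exchanges "in" with "out" and $\mathcal H^2_-$ with $\mathcal H^2_+$, so we treat only "in" states. Second, our negative results hold even if the axiom is imposed only on each partial wave separately. For radial potentials, our constructions work within each partial wave. Third, several tools are borrowed: van Winter's Mellin criterion [8], Ingham's construction [9,10], Friedlander's radiation field [11], and the wave-equation functional calculus of Cheeger, Gromov and Taylor [12]. The exponent $2/3$ comes from the mechanism behind the Salinas-Korenblum quasi-analyticity theorem for sectors (see [13]). To our knowledge, Theorems 1–3 below are new.

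## 2. Hardy functions and scattering states

Functions may take values in $\mathfrak h=L^2(S^2)$. The letter $C$ denotes constants that can change from line to line, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

### 2.1. Hardy functions in sectors

Consider functions that are analytic in the sector between $\arg z=0$ and $\arg z=\alpha$, and whose $L^2$ norms on the rays of that sector are uniformly bounded. We denote the space of their boundary values on $\mathbb R^+$ by $\mathcal A_\alpha$. Define the Mellin transform by
$$f(x)=(2\pi)^{-1/2}\int x^{-1/2+i\lambda}\,\mathcal Mf(\lambda)\,d\lambda .$$
We use the following facts [8]:

- $\mathcal A_{\pm\pi}=\mathcal H^2_\pm|_{\mathbb R^+}$.
- A function $f\in L^2(\mathbb R^+)$ belongs to $\mathcal A_\alpha$ if and only if $e^{-\alpha\lambda}\mathcal Mf\in L^2$.
- For $\gamma>0$, the map $f(z)\mapsto z^{(\gamma-1)/2}f(z^\gamma)$ takes $\mathcal A_\alpha$ onto $\mathcal A_{\alpha/\gamma}$.

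For $F\in L^2(\mathbb R^+)$ and $s>0$, put $T_\pm F(s)=(2\pi)^{-1/2}\int_0^\infty e^{\pm iks}F(k)\,dk$.

**Lemma 1.** *(a) $T_+$ is injective, and $T_+F\in\mathcal A_\pi$. (b) $T_-F\in\mathcal A_{\pi/2}$ if and only if $F\in\mathcal A_{-\pi/2}$. (c) If $F\in\mathcal A_{-\pi/2}$, then $T_+F\in\mathcal A_{3\pi/2}$.*

*Proof.* We have $\int_0^\infty e^{\pm iks}k^{-1/2+i\lambda}dk=\Gamma(\frac12+i\lambda)(\mp is)^{-1/2-i\lambda}$ and $|\Gamma(\frac12+i\lambda)|^2=\pi/\cosh\pi\lambda$. Hence
$$\|\mathcal MT_\pm F(-\lambda)\|^2=\frac{e^{\mp\pi\lambda}}{2\cosh\pi\lambda}\,\|\mathcal MF(\lambda)\|^2 .$$
All three claims follow from the Mellin criterion. ∎

**Lemma 2.** *If $f\in\mathcal A_\alpha$ is scalar and nonzero, with $\alpha>0$, then*
$$\int_1^\infty \log^-\|f\|_{L^2(R,\infty)}\;R^{-1-\pi/\alpha}\,dR<\infty ,\qquad \log^-=\max(0,-\log).$$

*Proof.* The logarithm of the modulus of a nonzero element of $\mathcal H^2_+$ is integrable against $dx/(1+x^2)$ [10]. Mapping the sector onto the half-plane gives $\int_1^\infty\log^-|f(s)|\,s^{-1-\pi/\alpha}ds<\infty$. By Jensen's inequality, $\log^-\|f\|_{L^2(R,\infty)}\le\int_R^{R+1}\log^-|f|$. Now integrate over $R$. ∎

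**Lemma 3** (Ingham's construction)**.** *Let $\vartheta\ge0$ be nondecreasing, with $\int_1^\infty\vartheta(x)x^{-2}dx<\infty$. There is a probability measure $h$ on $[1,2]$ such that $\hat h(z)=\int e^{i\sigma z}dh(\sigma)$ satisfies $|\hat h(z)|\le Ce^{-\vartheta(|z|)}$ for $\operatorname{Im}z\ge0$.*

*Proof.* Put $N_j=\lceil\vartheta(2^{j+1})\rceil$ and $l_j=2e\,2^{-j}$. Choose $j_0$ with $\sum_{j\ge j_0}N_jl_j\le1$, and let
$$\hat h(z)=e^{iz}\prod_{j\ge j_0}\Big(\frac{e^{il_jz}-1}{il_jz}\Big)^{N_j}.$$
This is the transform of a convolution of uniform distributions. For $\operatorname{Im}z\ge0$, each quotient has modulus at most $\min(1,2/(l_j|z|))$. When $2^j\le|z|<2^{j+1}$, the $j$th factor is therefore at most $e^{-N_j}$. ∎

### 2.2. The scattering system

Let $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\mathbb R^3)$. We always assume that $V$ is real and measurable, and that
$$|V(x)|\le C\langle x\rangle^{-\mu},\qquad\mu>2. \tag{2.1}$$
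The following facts are standard [14]. The Møller operators $\Omega_\pm=\text{s-lim}_{t\to\mp\infty}e^{itH}e^{-itH_0}$ exist, and both are isometries onto the absolutely continuous subspace $\mathcal H_{ac}$. There is no singular continuous spectrum and there are no positive eigenvalues. The remaining eigenfunctions span a finite-dimensional space, by the Cwikel-Lieb-Rozenblum bound for $V-\langle x\rangle^{-\mu}$.

Thus $\mathcal H_{ac}$ has finite codimension. Consequently,
$$\mathcal D=C_0^\infty(\mathbb R^3)\cap\mathcal H_{ac}$$
is dense in $\mathcal H_{ac}$.

For $\varphi\in\mathcal H_{ac}$, write $\varphi=\Omega_+\varphi^{\rm in}=\Omega_-\varphi^{\rm out}$. With the unitary Fourier transform, the Lippmann-Schwinger energy wave function is
$$\varphi^+(E)(\omega)=2^{-1/2}E^{1/4}\,\widehat{\varphi^{\rm in}}(\sqrt E\,\omega),\qquad\omega\in S^2 .$$
For s-waves, this is the function used in [3,4].

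### 2.3. The Hardy axiom and the tails

We call $\varphi\in\mathcal H_{ac}$ a *Hardy state* if $\varphi^+\in\mathcal H^2_-|_{\mathbb R^+}$. We call it a *Bohm-Gadella state* if $\varphi^+\in\mathcal S\cap\mathcal H^2_-|_{\mathbb R^+}$.

A *profile* is a nondecreasing function $w:[0,\infty)\to[0,\infty)$ with $w(r)/\log r\to\infty$. We put
$$\varepsilon_\varphi(R)=\|\varphi\|_{L^2(|x|>R)},$$
and say that $\varphi$ is *$w$-localized* if $\varepsilon_\varphi(R)=O(e^{-w(R)})$.

## 3. The Hardy condition in the position representation

We are going to show that the Hardy condition amounts to the analyticity of a function of position. For $\varphi\in\mathcal H_{ac}$, define
$$G(k)(\omega)=\begin{cases}k\,\widehat{\varphi^{\rm in}}(-k\omega),&k>0,\\ k\,\widehat{\varphi^{\rm out}}(-k\omega),&k<0,\end{cases}\qquad \rho(s)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{-iks}G(k)\,dk .$$
For $k>0$ we have
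$$G(k)(\omega)=\sqrt{2k}\;\varphi^+(k^2)(-\omega). \tag{3.1}$$
Hence $\varphi$ is a Hardy state if and only if $G|_{\mathbb R^+}\in\mathcal A_{-\pi/2}$.

**Theorem 1.** *A state $\varphi\in\mathcal H_{ac}$ is a Hardy state if and only if $\rho|_{\mathbb R^+}\in\mathcal A_{\pi/2}$.*

*Proof.* On $\mathbb R^+$ we have $\rho=T_-G+T_+[G(-\cdot)]$. The second term always lies in $\mathcal A_\pi\subset\mathcal A_{\pi/2}$, by Lemma 1(a). Lemma 1(b) applies to the first. ∎

The next result identifies $\rho$ as the radiation field of an auxiliary wave equation, and shows that it inherits the tails of $\varphi$.

**Proposition 1.** *Let $\varphi\in\mathcal H_{ac}$ and $u(t)=\cos(t\sqrt H)\varphi$. Then*
$$r\,u(t,r\omega)-\tfrac i2\,\rho(r-t)(\omega)\to0\quad\text{in }L^2(dr\,d\omega)\text{ as }t\to+\infty. \tag{3.2}$$
*There is an $R_0$, depending only on $V$, such that for all $R\ge R_0$ and all $t$,*
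$$\|u(t)\|_{L^2(|x|>R+|t|)}\le\varepsilon_\varphi(R),\qquad\|\rho\|_{L^2(R,\infty)}\le2\varepsilon_\varphi(R). \tag{3.3}$$

*Proof.* Let $A_0=\sqrt{H_0}$, $\hat f\in C_0^\infty(\mathbb R^3\setminus\{0\})$ and $t,\tau\ge0$. On the support of $\hat f$, the gradient of $\tau|\xi|^2+t|\xi|$ has modulus at least $c(t+\tau)$, with $c>0$. Nonstationary phase and Cook's formula give
$$\|(\Omega_\mp-1)e^{\mp itA_0}f\|\le\int_0^\infty\|Ve^{\mp i(\tau H_0+tA_0)}f\|\,d\tau\le C(1+t)^{1-\mu}.$$
By density and the intertwining relations,
$$u(t)=\tfrac12\big(e^{-itA_0}\varphi^{\rm out}+e^{itA_0}\varphi^{\rm in}\big)+o(1).$$
For every $f\in L^2$, the free waves satisfy [15]
$$r\,(e^{\mp itA_0}f)(r\omega)=\frac{\mp i}{\sqrt{2\pi}}\int_0^\infty e^{\pm ik(r-t)}k\hat f(\pm k\omega)\,dk+o(1)$$
in $L^2(dr\,d\omega)$ as $t\to+\infty$. Adding the two contributions yields (3.2).

Now choose $R_0$ so that $|V(x)|\le1/(4|x|^2)$ for $|x|>R_0$. By Hardy's inequality, $H'=H_0+V1_{|x|>R_0}\ge0$. Expand $\cos(t\sqrt H)$ in its norm-convergent Dyson series. Each free propagator in the series has speed one, so for $R\ge R_0$,
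$$1_{|x|>R+|t|}\cos(t\sqrt H)=1_{|x|>R+|t|}\cos(t\sqrt{H'})\,1_{|x|>R}.$$
Since $\|\cos(t\sqrt{H'})\|\le1$, the first bound in (3.3) follows. The second follows from the first and (3.2). ∎

For s-waves, Theorem 1 becomes explicit. Let $V$ be radial and $\varphi=\phi(r)Y_{00}/r$. The Jost solution has the representation
$$e(r,k)=e^{ikr}+\int_r^\infty K(r,s)e^{iks}ds,$$
where $K$ is real and $|K(r,s)|\le C\int_{(r+s)/2}^\infty|V|$ [16]. By (2.1), $K$ is a Hilbert-Schmidt Volterra operator, so $1+K$ is invertible on $L^2(\mathbb R^+)$.

The Lippmann-Schwinger eigenfunction is $\frac i2[e(r,-k)-S(k)e(r,k)]$, and $G(-k)=-S(k)G(k)$ for $k>0$. Omitting the factor $Y_{00}$, the eigenfunction expansion reads
$$\phi(r)=\frac i{\sqrt{2\pi}}\int_{-\infty}^\infty e(r,-k)G(k)\,dk=i\,[(1+K)\rho](r).$$
Thus *the s-wave Hardy states are exactly the scattering states whose radial functions lie in $(1+K)\mathcal A_{\pi/2}$.*

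The repulsive shell of [3] has no bound states, so every element of $(1+K)\mathcal A_{\pi/2}$ occurs. Outside the shell $K$ vanishes, and there each Hardy state coincides with a function that is analytic in the first quadrant.

## 4. A rapidly decaying state must radiate

To apply Lemma 2 to $\rho$, we must rule out that $\rho$ vanishes on $\mathbb R^+$. For s-waves, this follows from the invertibility of $1+K$.

In general we need a relative of Helgason's support theorem. Sá Barreto [17] obtained results of this kind for smooth metrics. Alexakis and Shao [18] proved uniqueness outside a light cone, and we borrow from them the use of powers of $r^2-t^2$ as weights. Their theorem assumes a rate of decay at null infinity that we do not have in advance, so we give a direct proof.

**Proposition 2.** *Suppose that $\varphi\in\mathcal H_{ac}$, that $\varepsilon_\varphi(R)=O(R^{-N})$ for every $N$, and that $\rho=0$ on $\mathbb R^+$. Then $\varphi=0$.*

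*Proof.* Let $v(t,r)=r\,u(t,r\,\cdot)\in\mathfrak h$ on the region $r>|t|$. The function $u$ is even in $t$, and $\|u(t)\|\le\|\varphi\|$. Proposition 1 therefore gives
$$\sup_t\int_{|t|}^\infty(1+r-|t|)^N\|v\|^2dr<\infty\ \text{ for all }N,\qquad \lim_{t\to\pm\infty}\int_{|t|}^\infty\|v\|^2dr=0. \tag{4.1}$$
Put $p=r+t=e^{y+\tau}$ and $q=r-t=e^{y-\tau}$. In the sense of distributions, the spherical components of $v$ satisfy
$$4\,\partial_p\partial_qv_{\ell m}=\ell(\ell+1)r^{-2}v_{\ell m}+(Vv)_{\ell m}. \tag{4.2}$$
Equivalently,
$$(\partial_y^2+L_\ell)v_{\ell m}=g_{\ell m},\qquad g=e^{2y}Vv,\qquad L_\ell=-\partial_\tau^2-\frac{\ell(\ell+1)}{\cosh^2\tau}. \tag{4.3}$$
The Pöschl-Teller operator $L_\ell$ has spectrum $[0,\infty)\cup\{-n^2:n=1,\dots,\ell\}$. Let $X_a$ be the space with norm
$$\|v\|_a^2=\iint e^{2ay}\|v\|^2\,dy\,d\tau=\tfrac12\iint(pq)^{a-1}\|v\|^2\,dp\,dq .$$

*Step 1: an estimate uniform in $\ell$.* Let $a>0$ be a noninteger and $\operatorname{Re}\zeta=-a$. Factoring $\zeta^2+\lambda$ shows that $|\zeta^2+\lambda|\ge a^2$ for $\lambda\ge0$, and that $|\zeta^2-n^2|\ge|a-n|(a+n)$.

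Take the Laplace transform in $y$. We find that for $g_{\ell m}\in X_a$, equation (4.3) has exactly one solution $\mathcal G_ag_{\ell m}$ in $X_a$, and
$$\|\mathcal G_ag_{\ell m}\|_a\le\frac{\|g_{\ell m}\|_a}{a\,\operatorname{dist}(a,\mathbb Z)}. \tag{4.4}$$
Suppose that also $g_{\ell m}\in X_{a'}$ for a noninteger $a'>a$. Shifting the contour across the poles of $(\zeta^2+L_\ell)^{-1}$ gives
$$\mathcal G_ag_{\ell m}=\mathcal G_{a'}g_{\ell m}+\sum_{a<n<a'}e^{-ny}\chi_n(\tau),\qquad L_\ell\chi_n=-n^2\chi_n. \tag{4.5}$$

*Step 2: $v\in X_{3/4}$.* For $r>|t|$ we have
$$(pq)^{7/4}r^{-4}\le C\min\big\{|t|^{-1/2},\ |t|^{-9/4}(r-|t|)^{7/4}\big\}.$$
By (4.1), it follows that $\iint(pq)^{7/4}r^{-4}\|v\|^2dp\,dq<\infty$. Since $|V|\le Cr^{-2}$, this gives $g\in X_{3/4}$. It also gives $\iint(pq)^{7/4}|f|^2dp\,dq<\infty$, where $4f$ denotes the right side of (4.2).

Set $\tilde v(p,q)=\int_p^\infty\!\int_q^\infty f$. The Cauchy-Schwarz inequality gives $|\tilde v|\le C(pq)^{-3/8}$. Hardy's inequality in each variable gives $\tilde v\in X_{3/4}$.

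The difference $v_{\ell m}-\tilde v$ is annihilated by $\partial_p\partial_q$, so it has the form $A(p)+B(q)$. Let $I\subset(0,\infty)$ be a compact interval. By (4.1) and the bound on $\tilde v$, the $L^2$ norm of the difference on $[P,P+1]\times I$ tends to zero as $P\to\infty$. That norm is at least the distance in $L^2(I)$ from $B$ to the constants, so $B$ is constant. Likewise $A$ is constant, and then $A+B=0$.

Thus $v_{\ell m}\in X_{3/4}$, and so $v_{\ell m}=\mathcal G_{3/4}g_{\ell m}$. Summing the squares in (4.4) over $\ell,m$ gives $v\in X_{3/4}$.

*Step 3: improving the weight.* Since $r\ge e^y$,
$$e^{2y}|V|\le C\min(1,e^{-(\mu-2)y}). \tag{4.6}$$
Suppose that $v\in X_a$. Then $g\in X_{a'}$ for $a\le a'\le a+\mu-2$. For noninteger $a$ and $a'$, formula (4.5) represents $v_{\ell m}$.

On the half-strip $y>0$, $|\tau|<1$, the quantity $r-|t|$ is comparable to $r$ and to $e^y$. By (4.1), $e^{a'y}v$ is square integrable there. Hence each $\chi_n$ in (4.5) vanishes on $(-1,1)$. Being a solution of an ordinary differential equation, it vanishes identically.

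So $v_{\ell m}=\mathcal G_{a'}g_{\ell m}$, and (4.4) gives $v\in X_{a'}$. By iteration, $v\in X_a$ for every noninteger $a\ge3/4$.

*Step 4.* For $a\in\mathbb N+\frac12$, (4.4) and (4.6) give $\|v\|_a\le(2C/a)\|v\|_a$, with $C$ independent of $a$. Taking $a$ large, we find that $v=0$ for $r>|t|$. Since $u(t)$ is continuous in $L^2$, $\varphi=u(0)=0$. ∎

## 5. The Hardy condition vs. Gaussian tails

**Theorem 2.** *Assume (2.1), and let $w$ be a profile.*

*(a) If $\int_1^\infty w(r)r^{-3}dr=\infty$, the only $w$-localized Hardy state is zero.*

*(b) If $\int_1^\infty w(r)r^{-3}dr<\infty$, the $w$-localized Hardy states are dense in $\mathcal H_{ac}$. This remains true if we also require $|\varphi(x)|\le C_\varphi e^{-w(|x|)}$.*

*Proof of (a).* Let $\varphi\ne0$ be a $w$-localized Hardy state. By Proposition 2, some component $\rho_{\ell m}$ is nonzero on $\mathbb R^+$. By Theorem 1, it belongs to $\mathcal A_{\pi/2}$. By (3.3), $\|\rho_{\ell m}\|_{L^2(R,\infty)}\le Ce^{-w(R)}$ for large $R$. Lemma 2 with $\alpha=\pi/2$ shows that $\int_1^\infty w(R)R^{-3}dR<\infty$. ∎

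*Proof of (b).* Let $\psi\in\mathcal D$ be supported in $|x|\le R_1$, with $R_1\ge R_0$. For an even $b\in L^1(\mathbb R)$, put
$$\beta(k)=\int b(t)e^{-ikt}dt,\qquad\varphi=\beta(\sqrt H)\psi=\int b(t)\cos(t\sqrt H)\psi\,dt .$$
Then $G_\varphi=\beta G_\psi$, and finite propagation speed gives
$$\varepsilon_\varphi(R)\le\|\psi\|\int_{|t|>R-R_1}|b(t)|\,dt .$$
The same bound holds with $H\varphi$ and $H\psi$ in place of $\varphi$ and $\psi$. By local elliptic regularity, $|\varphi(x)|$ is controlled by the $L^2$ norms of $\varphi$ and $H\varphi$ on the unit ball about $x$. Both of the required bounds on $\varphi$ therefore hold as soon as
$$\int_{|t|>R}|b(t)|\,dt=O(e^{-w(2R)}). \tag{5.1}$$

Apply Lemma 3 with $\vartheta(x)=w(4\sqrt x)+x^{2/3}$, which is admissible by the hypothesis on $w$. Take
$$b_1(t)=\hat h(t^2),\qquad\text{so that}\qquad|b_1(t)|\le Ce^{-w(4|t|)-|t|^{4/3}}. \tag{5.2}$$
This satisfies (5.1).

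Because $|\hat h(x)|\le Ce^{-|x|^{2/3}}$, the measure $h$ has a density in the Gevrey class $|h^{(n)}|\le C^{n+1}n^{3n/2}$. The Fresnel integral, regularized by $e^{-\epsilon t^2}$, gives the transform of $b_1$:
$$\beta_1(k)=\int_1^2\sqrt{\frac{i\pi}\sigma}\;e^{-ik^2/4\sigma}h(\sigma)\,d\sigma=\int_{1/8}^{1/4}\tilde h(\tau)\,e^{-i\tau k^2}d\tau, \tag{5.3}$$
where $\tau=1/(4\sigma)$. The function $\tilde h$ is supported in $[\frac18,\frac14]$. It lies in the same Gevrey class, because that class is preserved by analytic factors and analytic changes of variable [19].

Let $Q$ be the closed fourth quadrant, on which $\operatorname{Im}k^2\le0$. Integrating by parts $n$ times in (5.3) and optimizing over $n$, we obtain
$$|\beta_1^{(j)}(k)|\le C_j\,e^{-c_j|k|^{4/3}},\qquad k\in Q,\quad j=0,1,\dots, \tag{5.4}$$
with $c_j>0$.

By (3.3), $\rho_\psi$ vanishes for $s>R_1$. The Paley-Wiener theorem then gives
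$$e^{-ikR_1}G_\psi(k)\in\mathcal H^2_-. \tag{5.5}$$
By (5.4), the entire function $e^{ikR_1}\beta_1(k)$ is bounded on $Q$. Hence $\beta_1G_\psi|_{\mathbb R^+}\in\mathcal A_{-\pi/2}$, and $\beta_1(\sqrt H)\psi$ is a Hardy state.

Finally, $\beta_1\ne0$ almost everywhere. So the bounded operator $\beta_1(\sqrt H)$ has dense range in $\mathcal H_{ac}$, and it maps $\mathcal D$ onto a dense set. ∎

For every potential obeying (2.1), then, no nonzero wave function with compact support or Gaussian decay is a Hardy state. The tail $e^{-r^2/\log r}$ is also excluded, whereas $e^{-r^2/\log^2r}$ occurs on a dense set.

The states we have constructed have a simple meaning. By (5.3), they equal $\int\tilde h(\tau)e^{-i\tau H}\psi\,d\tau$. They are produced by a localized source that acts during a finite interval of the past.

## 6. The Bohm-Gadella spaces vs. exponential tails

We now impose the Schwartz condition as well. It turns out to be much more restrictive, because of the behavior at zero energy. In this section we assume that
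$$|V(x)|\le Ce^{-2c|x|}\quad\text{for some }c>0. \tag{6.1}$$

**Theorem 3.** *Assume (6.1), and let $w$ be a profile.*

*(a) If $\varphi\neq0$ is a Bohm-Gadella state and all the moments $M_n=\|\langle x\rangle^n\varphi\|$ are finite, then*
$$\sum_{n\ge1}M_n^{-2/(3n)}<\infty. \tag{6.2}$$

*(b) If $w(e^t)$ is convex and $\int_1^\infty w(r)r^{-5/3}dr=\infty$, the only $w$-localized Bohm-Gadella state is zero.*

*(c) If $\int_1^\infty w(r)r^{-5/3}dr<\infty$, the $w$-localized Bohm-Gadella states are dense in $\mathcal H_{ac}$. This remains true if we also require $|\varphi(x)|\le C_\varphi e^{-w(|x|)}$.*

### 6.1. The Lippmann-Schwinger equation near the real axis

Write $V=\eta W\eta$, with $\eta=e^{-c|x|}$ and $W$ bounded. Let $\mathcal R_0(k)$ be the operator with kernel $e^{-ik|x-y|}/(4\pi|x-y|)$. Put
$$B(k)=\eta\,\mathcal R_0(k)\,\eta=\int_0^\infty e^{-ikt}\,\eta\,\frac{\sin tA_0}{A_0}\,\eta\;dt .$$
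By Huygens' principle, the operator that multiplies $e^{-ikt}$ has norm at most $te^{-ct}$. Hence $B(k)$ is analytic for $\operatorname{Im}k<c$, and it is compact by its kernel. By the Riemann-Lebesgue lemma, it tends to zero as $|\operatorname{Re}k|\to\infty$, uniformly for $|\operatorname{Im}k|\le c/2$.

By analytic Fredholm theory, $(1+WB(k))^{-1}$ is meromorphic. It has no real poles other than possibly $k=0$ [14]. So there are an integer $\nu\ge0$ and a $\delta\in(0,\min(1,c/2))$ such that
$$P(k)=\kappa(k)\,(1+WB(k))^{-1},\qquad\kappa(k)=\Big(\frac k{k-i}\Big)^\nu,$$
is analytic and bounded in the strip $|\operatorname{Im}k|\le\delta$.

Let $\Gamma(k)f=\hat f(-k\,\cdot)\in\mathfrak h$. The operator $\Gamma(k)\eta:L^2\to\mathfrak h$ is also analytic and bounded in this strip.

For rapidly decaying $\varphi\in\mathcal H_{ac}$ and $k>0$, the Lippmann-Schwinger formula [14] reads
$$G(k)=k\,\Gamma(k)\big[\varphi-V(H-k^2+i0)^{-1}\varphi\big].$$
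The resolvent identity turns it into
$$\kappa(k)G(k)=k\Big[\kappa(k)\,\Gamma(k)\varphi-\Gamma(k)\eta\,P(k)\,W\,\eta\mathcal R_0(k)\varphi\Big]. \tag{6.3}$$

### 6.2. The tails that are excluded

*Proof of (a).* Normalize $\|\varphi\|=1$. Then $x_n=M_n^{1/n}$ is nondecreasing and at least one. Put $d_n=n+x_{n+2}$. For all real $k$, let $F(k)$ be $(k-i)^{-2}$ times the right side of (6.3).

We first bound the derivatives of $F$. Differentiate under the integral signs, and use $|x-y|^j\le2^j(|x|^j+|y|^j)$ together with the Cauchy-Schwarz inequality. For real $k$, this gives
$$\|\partial_k^j\Gamma(k)\varphi\|+\|\partial_k^j\,\eta\mathcal R_0(k)\varphi\|\le C^{j+1}(j!+M_{j+2}),$$
with $C$ independent of $j$ and $k$.

The coefficients of these two vectors in $F$ are analytic and $O(1/(1+|k|))$ in the strip. By Cauchy's estimates, their $j$th derivatives on the real line are at most $C^{j+1}j!/(1+|k|)$. Leibniz's rule now yields
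$$\|F^{(n)}\|_{L^2(\mathbb R)}\le C^{n+1}d_n^{\,n+2}. \tag{6.4}$$

Next we use the Schwartz condition. The function $F$ is smooth, so its expansion as $k\to0^+$ contains only integer powers of $k$. But $\varphi^+(E)$ is smooth at $E=0$, so by (3.1) the same expansion contains only half-odd powers. Therefore *all derivatives of $F$ vanish at $k=0$.*

Choose a component $F_{\ell m}$ that is nonzero on $\mathbb R^+$. Its restriction to $\mathbb R^+$ lies in $\mathcal A_{-\pi/2}$, because $\kappa(k)(k-i)^{-2}$ is analytic and bounded on $Q$. By Lemma 1, $f=T_+F_{\ell m}$ is a nonzero element of $\mathcal A_{3\pi/2}$.

Since $F$ is flat at zero, differentiating $1_{k>0}F_{\ell m}$ produces no boundary terms. Plancherel's theorem and (6.4) give $\|s^nf\|\le C^{n+1}d_n^{\,n+2}$. Take $C\ge1$ and $C_1=eC^2$. For $n\ge1$ and $R\ge C_1d_n$, we obtain
$$\|f\|_{L^2(R,\infty)}\le R^2e^{-n}.$$
Let $N(R)$ be the number of $n\ge1$ with $C_1d_n\le R$. Then $N(R)\le\log^-\|f\|_{L^2(R,\infty)}+2\log R$ for $R\geq1$. Lemma 2 with $\alpha=3\pi/2$ gives
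$$\tfrac32\sum_{n\ge1}(C_1d_n)^{-2/3}=\int_1^\infty N(R)R^{-5/3}dR<\infty .$$
The terms of this series decrease, so $n\,d_n^{-2/3}\to0$. In particular $x_{n+2}\ge d_n/2$ for large $n$, and (6.2) follows. ∎

*Proof of (b).* Suppose that $\varphi\ne0$ is a $w$-localized Bohm-Gadella state. Let $y_n\ge1$ maximize $r^ne^{-w(r)}$ on $[1,\infty)$. Summing over dyadic shells gives
$$M_n\le C^n\sup_{r\ge1}r^{n+1}e^{-w(r)}\le C^ny_{n+1}^{\,n+1}.$$
For each $n$, either $y_{n+1}\ge2^n$ or $M_n^{1/n}\le2Cy_{n+1}$. Hence (6.2) implies $\sum y_n^{-2/3}<\infty$.

By convexity, $rw'(r)\le n$ for $1\le r<y_n$. So $rw'(r)\le1+\#\{n:y_n\le r\}$, and
$$\int_1^\infty\frac{w(r)}{r^{5/3}}\,dr=\tfrac32w(1)+\tfrac32\int_1^\infty\frac{w'(r)}{r^{2/3}}\,dr\le\tfrac32w(1)+\tfrac94\Big(1+\sum_ny_n^{-2/3}\Big)<\infty .$$
This contradicts the hypothesis. ∎

### 6.3. The tails that occur

*Proof of (c).* We add to the construction of Sec. 5 a factor that is flat at zero energy.

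Apply Lemma 3 with $\vartheta(x)=w(4x^{3/2})+x^{1/2}$, which is admissible by the hypothesis on $w$. Put $f(s)=\hat h(s^{2/3})$ for $0\le\arg s\le3\pi/2$. Throughout this sector,
$$|f(s)|\le Ce^{-w(4|s|)-|s|^{1/3}}. \tag{6.5}$$
Let $\beta_0(k)=\int_{\mathbb R}e^{-iks}f(s)\,ds$, where the negative axis is $\arg s=\pi$. This function is smooth and not identically zero. Closing the contour upward shows that it vanishes for $k\le0$, so it is flat at zero.

For $k\ge0$, rotate the negative half-axis to $\arg s=3\pi/2$:
$$\beta_0(k)=\int_0^\infty e^{-iks}f(s)\,ds+i\int_0^\infty e^{-k\sigma}f(\sigma e^{3\pi i/2})\,d\sigma .$$
This formula continues $\beta_0$ analytically to the interior of $Q$. All its derivatives are bounded and continuous on $Q$, and they vanish at zero.

The even function $b_2(t)=f(t)+f(-t)$ has Fourier transform $\beta_0(|k|)$. Let $b_1$ be as in (5.2), which is available because $\int^\infty w\,r^{-3}dr<\infty$. By (5.2) and (6.5), $b=b_1*b_2$ satisfies (5.1). For $\psi\in\mathcal D$, the state
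$$\varphi=\beta_0(\sqrt H)\,\beta_1(\sqrt H)\,\psi$$
therefore has the required tails. It is a Hardy state because $\beta_0$ is bounded on $Q$. A nonzero bounded analytic function has nonzero boundary values almost everywhere, so these states are dense, as in Sec. 5.

It remains to check the Schwartz condition. Since $\psi$ has compact support, (6.3) continues $\kappa G_\psi$ from $\mathbb R^+$ to the strip $|\operatorname{Im}k|<\delta$, where it is $O(1+|k|)$. Also, (5.5) continues it to the lower half-plane. The two continuations agree, since they have the same boundary values on $\mathbb R^+$. By Cauchy's estimates, every derivative of $\kappa G_\psi$ is $O(e^{(R_1+1)|k|})$ on $Q$.

Up to the reflection $\omega\to-\omega$,
$$\varphi^+(k^2)=\frac{\beta_0(k)}{\sqrt{2k}\;\kappa(k)}\;\beta_1(k)\;\big(\kappa G_\psi\big)(k),\qquad k\in Q .$$
Apply any power of $d/dE=(2k)^{-1}d/dk$. The result is continuous on $Q\setminus\{0\}$. It tends to zero as $k\to0$, because $\beta_0$ is flat. It decays faster than any power at infinity, by (5.4). The two edges of $Q$ form the real $E$-axis, so the boundary value of $\varphi^+$ is a Schwartz function. ∎

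## 7. The Gamow states and the "Gamow vectors"

We can now answer the question raised in [6]. Consider the s-wave of a bounded radial potential of finite range, and let $z_R$ be a resonance energy with $\operatorname{Im}z_R<0$. The Gamow eigenfunction $u(r;z_R)$ is a multiple of the regular solution. Outside the potential, its modulus is a constant times $e^{\gamma r}$, with $\gamma>0$. It is meant to act on "out" radial functions $\psi=\overline\phi$, where $\phi$ is an "in" radial function.

**Corollary.** *(a) If $\phi$ is a nonzero Bohm-Gadella state, then*
$$\int_0^\infty|\psi(r)\,u(r;z_R)|\,dr=\infty .$$

*(b) There is a dense set of Hardy states $\phi$ for which this integral is finite for every resonance. On that set,*
$$\frac i{2\pi}\int_{-\infty}^\infty\frac{\overline{\psi^-(E)}}{E-z_R}\,dE=c_R\int_0^\infty\overline{\psi(r)}\,u(r;z_R)\,dr, \tag{7.1}$$
*with $c_R\ne0$ independent of $\psi$.*

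The left side of (7.1) is the Bohm-Gadella "Gamow vector" evaluated on $\psi$.

*Proof.* (a) A Bohm-Gadella state lies in the domain of $H$, so $\phi$ is bounded. If the integral were finite, $\phi$ would be $w$-localized with $w(r)=\gamma r/2$. Theorem 3(b) excludes this.

(b) Take the s-wave states of Theorem 2(b) with $w(r)=r^{3/2}$. In the notation of [3],
$$\overline{\psi^-(E)}=\varphi^+(E)=\int_0^\infty\phi(r)\,\chi^-(r;E)\,dr,$$
where $\chi^-$ is the normalized regular solution divided by the Jost function $\mathcal J_-$.

The function $\mathcal J_-$ has no zeros in the open fourth quadrant of the $k$-plane, and $\phi$ falls off faster than any exponential. The integral is therefore analytic there, and it equals the Hardy extension of $\varphi^+$. By Cauchy's formula for $\mathcal H^2_-$, the left side of (7.1) is $\varphi^+(z_R)$. Finally, $\chi^-(r;z_R)$ is a nonzero multiple of $u(r;z_R)$. ∎

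## 8. Conclusions

We have determined how well a state that obeys the Hardy axiom can be localized:

- A scattering state is a Hardy state exactly when its radiation field is of Hardy class in the first quadrant. For s-waves, the Hardy states are the scattering states in $(1+K)\mathcal A_{\pi/2}$.
- The Hardy condition allows the tail $e^{-w}$ exactly when $\int^\infty w\,r^{-3}dr<\infty$. The blowup argument of [3] thus reaches the right conclusion for compact supports and for $a\ge2$, and the wrong one for $1<a<2$.
- For exponentially decaying potentials and convex $w(e^t)$, the full axiom allows the tail $e^{-w}$ exactly when $\int^\infty w\,r^{-5/3}dr<\infty$. In particular, the Bohm-Gadella spaces share no nonzero element with any space of exponentially decaying test functions, such as those of [6,7].
- The Gamow eigenfunctions are not integrable against any nonzero Bohm-Gadella test function. If the Schwartz condition is dropped, they act on a dense set of Hardy states, and there they agree with the "Gamow vectors" up to normalization.

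The conflict between the Hardy axiom and exponential localization is therefore caused by the smoothness that the axiom demands at $E=0$. Hardy analyticity by itself is compatible with tails that are almost Gaussian.

## References

[1] A. Bohm and M. Gadella, *Dirac Kets, Gamow Vectors and Gel'fand Triplets*, Lecture Notes in Physics 348 (Springer, 1989).

[2] A. Bohm, M. Loewe and B. Van de Ven, Fortschr. Phys. **51**, 551 (2003); quant-ph/0212130.

[3] R. de la Madrid, J. Phys. A **39**, 9255 (2006); quant-ph/0606186.

[4] M. Gadella and S. Wickramasekara, *On the applications of Hardy class functions in scattering theory*, arXiv:0707.0778.

[5] H. Baumgärtel, arXiv:0704.3529.

[6] R. de la Madrid, arXiv:0704.1613 and arXiv:0705.0348.

[7] R. de la Madrid, *The rigged Hilbert space approach to the Gamow states*, arXiv:1210.3570.

[8] C. van Winter, Trans. Amer. Math. Soc. **162**, 103 (1971).

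[9] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).

[10] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988).

[11] F. G. Friedlander, Math. Proc. Cambridge Philos. Soc. **88**, 483 (1980).

[12] J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. **17**, 15 (1982).

[13] A. Lastra and J. Sanz, Ann. Inst. Fourier **60**, 1629 (2010).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, vols. III and IV (Academic Press, 1979 and 1978); S. Agmon, Ann. Scuola Norm. Sup. Pisa (4) **2**, 151 (1975).

[15] C. H. Wilcox, *Scattering Theory for the d'Alembert Equation in Exterior Domains*, Lecture Notes in Mathematics 442 (Springer, 1975).

[16] V. A. Marchenko, *Sturm-Liouville Operators and Applications* (Birkhäuser, 1986), ch. 3.

[17] A. Sá Barreto, *A support theorem for the radiation fields on asymptotically Euclidean manifolds*, arXiv:0709.3650.

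[18] S. Alexakis and A. Shao, *Global uniqueness theorems for linear and nonlinear waves*, arXiv:1412.1537.

[19] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), sec. 8.4.
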